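\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[round]{natbib}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\N}{\mathbb{N}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\FF}{\mathbf{F}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dc}[1]{#1\mathord{\downarrow}}
\newcommand{\opt}[1]{#1^{?}}
\DeclareMathOperator{\sep}{sep}

\title{The Complexity of Separability by Piecewise Testable Languages}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Separability by piecewise testable languages (PTL) asks whether two given languages can be told apart by the subwords of some bounded length. Czerwi\'nski, Martens, van Rooijen, Zeitoun and Zetzsche characterized the full trios for which this is decidable. They asked whether their theorem extends to complexity bounds, and whether the problem is elementary for context-free languages.

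We answer both questions. We characterize the full trios in which separators can be computed in primitive recursive time over every fixed alphabet, and we give optimal bounds in terms of the alphabet size. For context-free languages, separability by PTL is Ackermann-complete. It is coNP-complete over one letter, coNEXPTIME-complete over two letters, and complete for the fast-growing class $\FF_k$ over $k\ge3$ letters. For indexed languages, and for recursion schemes of any fixed order at least two, it is $\FF_{k+1}$-complete over $k\ge2$ letters. It is also Ackermann-complete for visibly pushdown automata and for vector addition systems.
\end{abstract}

\section{Introduction}

A language $S$ \emph{separates} $I$ from $E$ if $I\subseteq S$ and $S\cap E=\emptyset$. It is \emph{piecewise testable} (a PTL) if membership of a word in $S$ depends only on its scattered subwords up to some fixed length. We are interested in the complexity of the following problem for a language class $\C$:
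\begin{center}
\begin{tabular}{ll}
Given: & Descriptions of $I,E\in\C$.\\
Question: & Does some PTL separate $I$ from $E$?
\end{tabular}
\end{center}
For finite automata the problem is in PTIME \citep{CMM13,PRZ13} and is complete for that class \citep{Mas18}.

\paragraph{Beyond regular languages.}
\citet[Theorem~2.6]{CMRZZ} proved that four properties of a full trio are equivalent: decidability of separability by PTL, decidability of the diagonal problem, decidability of the simultaneous unboundedness problem (SUP), and computability of downward closures. The equivalence of the last two is due to \citet{Zet15}. The theorem covers context-free languages, vector addition systems and higher-order recursion schemes \citep{CPSW16}. \citet{GS16} recast its combinatorial part in terms of ideals of well quasi orderings, and \citet{Zet18} extended the theorem to a large family of orderings on words.

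\paragraph{Separation and complexity.}
These algorithms enumerate candidate separators and candidate obstructions in parallel, and give no bound on the running time. \citet[Section~7]{CMRZZ} asked for a version of their theorem with complexity guarantees. In particular, they asked for the complexity of the context-free case and whether it is elementary. To our knowledge, these questions have remained open.

More is known about the other three problems. For context-free languages, the diagonal problem is in PTIME, and it is elementary for schemes of each fixed order \citep{Par17}. Downward closures can be computed in exponential time for context-free languages \citep{BLS15} and in triply exponential time for indexed languages \citep{MMZ26}. The latter paper points out that no upper bound was known for downward closures of higher-order pushdown languages in general.

\paragraph{Our contribution.}
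We prove a quantitative form of the characterization. Once each decision problem is replaced by the computation of the number behind it, the four problems remain equivalent with ``primitive recursive'' in place of ``decidable'', provided that separators and downward closures are computed over a fixed alphabet. Each additional letter costs one level of the fast-growing hierarchy.

This cost is unavoidable. We determine the complexity of separating context-free languages for every alphabet size. The problem is non-elementary over three letters, and it is not primitive recursive when the alphabet is part of the input.

The upper bounds come from a tree of ideals, in which each step replaces one factor $B^*$ by factors over smaller alphabets. Decreasing sequences of approximations were used to separate regular languages by \citet{HMT14}, and refinement guided by a lexicographic rank is familiar from vector addition systems \citep{LS19}. To reach the optimal level, we never refine the factors over the smallest alphabets, and treat all of them at once instead.

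The lower bounds start from the encoding of computations as an intersection of two context-free languages \citep{Har67}. We arrange the computation as a loop program in the sense of \citet{MR67}, with one letter for each nesting depth. Then subwords of bounded length suffice to detect every error.

\paragraph{Structure of the paper.}
Section~\ref{sec:prelim} states the results. Section~\ref{sec:ideals} describes the tree of ideals for arbitrary languages, and Section~\ref{sec:char} derives the characterization from it. Section~\ref{sec:upper} contains the upper bounds for particular classes and Section~\ref{sec:lower} the lower bounds.

\section{Preliminaries and Main Results}\label{sec:prelim}

We write $u\preceq v$ if $u$ is a (scattered) \emph{subword} of $v$, and $|w|_a$ for the number of occurrences of $a$ in $w$. The \emph{downward closure} $\dc L$ is the set of subwords of words of $L$. Computing it means producing a nondeterministic finite automaton. We put $\sup\emptyset=-1$.

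\subsection{Separation Index and Diagonal Value}

Write $v\sim_h w$ if $v$ and $w$ have the same subwords of length at most $h$. This is a congruence of finite index, and automata for all its classes can be computed in time elementary in $h$ and the alphabet size. A PTL is a union of $\sim_h$-classes for some $h$. The \emph{separation index}
\[
\sep(I,E)=\inf\{h\in\N\mid v\not\sim_h w\text{ for all }v\in I,\ w\in E\}\in\N\cup\{\infty\}
\]
is therefore finite exactly when $I$ and $E$ are separable by PTL. If it equals $h$, then the union of the $\sim_h$-classes meeting $I$ is a separator.

The \emph{diagonal value} of $L\subseteq A^*$ is
\[
\delta(L)=\sup\{t\in\N\mid \text{some $w\in L$ has $|w|_a\ge t$ for all $a\in A$}\}.
\]
The \emph{diagonal problem} asks whether $\delta(L)=\infty$. The SUP is its restriction to \emph{SUP instances}, which are languages $L\subseteq a_1^*\cdots a_m^*$ over an $m$-letter alphabet $\{a_1,\dots,a_m\}$.

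Note that $v\sim_h w$ implies $v=w$ if $h>|v|$, and implies $|v|_b=|w|_b$ if $h>|v|_b$. We also need a cancellation property.

\begin{lemma}\label{lem:cancel}
Let $v=v_1bv_2\cdots bv_m$ and $w=w_1bw_2\cdots bw_m$, where $b$ is a letter and $|v_i|_b=|w_i|_b$ for all $i$. If $v\sim_{h+|v|_b}w$, then $v_i\sim_h w_i$ for all $i$.
\end{lemma}
\begin{proof}
As $\sim_h$ is a congruence, we may refine the factorizations and assume that $b$ occurs in no $v_i$ or $w_i$. For a word $u$ without $b$, we then have $u\preceq v_i$ if and only if $b^{i-1}ub^{m-i}\preceq v$, and likewise for $w$.
\end{proof}

\subsection{Fast-Growing Complexity}

Superscripts on functions denote iteration. Let $F_0(x)=x+1$, $F_{r+1}(x)=F_r^{x+1}(x)$ and $F_\omega(x)=F_{x+1}(x)$. For finite $r$, the value $F_r(x)$ is monotone in $r$ and $x$, it exceeds $2x$ if $r\ge1$, and
\begin{equation}\label{eq:F}
F_r^u(x)\le F_{r+1}(\max(u,x)),\qquad F_r(F_{r+1}(x))\le F_{r+1}(x+1).
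\end{equation}
Every elementary function is bounded by an iterate of $F_2$, and every primitive recursive function by an iterate of some $F_r$. We call a computation elementary or primitive recursive if its running time has such a bound.

We use the classes of \citet{Sch16}. For $3\le r<\omega$, the class $\FF_r$ consists of the problems decidable in time $F_r(p(n))$, where $p$ is a fixed iterate of $F_{r-1}$. For $\FF_\omega$ the time is $F_\omega(p(n))$ with $p$ primitive recursive. In both cases, hardness refers to many-one reductions running in time $p(n)$ for such a $p$. The classes $\FF_3$ and $\FF_\omega$ are known as Tower and Ackermann.

\subsection{Characterizations and Optimal Bounds}

Languages are given by finite descriptions, which list the alphabet. A \emph{full trio} is a class $\C$ containing a nonempty language such that, from $L\in\C$ and a finite transducer $T$, one can compute a description in $\C$ of the image $TL$. We call the trio \emph{elementary} or \emph{primitive recursive} if this computation is. Intersection with a regular language and the map $L\mapsto\dc L$ are examples of transductions.

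\begin{theorem}\label{thm:char}
For each primitive recursive full trio $\C$, the following are equivalent:
\begin{enumerate}[(1)]
\item Over every fixed alphabet, the separation index of languages of $\C$ is primitive recursive.
\item The diagonal value of languages of $\C$ is primitive recursive.
\item The diagonal value of SUP instances in $\C$ is primitive recursive.
\item Over every fixed alphabet, downward closures for $\C$ are primitive recursive.
\end{enumerate}
In (2) and (3) the alphabet is part of the input. Each of (1) and (4) is equivalent to its restriction to two letters.
\end{theorem}

One cannot replace the values in (2) and (3) by the answers to the decision problems; see Proposition~\ref{prop:values}. For most classes of interest the following sharper bounds apply.

\begin{theorem}\label{thm:upper}
Let $\C$ be an elementary full trio in which the diagonal value of SUP instances is elementary. There is an elementary function $e$ such that the following hold for inputs of size~$n$.
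\begin{enumerate}[(a)]
\item Over $k\ge2$ letters, the separation index, a separator if one exists, and downward closures can be computed in time $F_{k+1}(e(n))$.
\item If existential Presburger formulas for the Parikh images of languages of $\C$ can be computed in elementary time, then over $k\ge3$ letters the separation index and a separator can be computed in time $F_k(e(n))$.
\end{enumerate}
\end{theorem}

For separability, both levels are optimal for every $k$ in the stated range.

\begin{theorem}\label{thm:cfl}
Separability by PTL for context-free grammars is
\begin{enumerate}[(a)]
\item coNP-complete over one letter,
\item coNEXPTIME-complete over two letters,
\item $\FF_k$-complete over $k$ letters, for every $k\ge3$, and
\item Ackermann-complete when the alphabet is part of the input.
\end{enumerate}
For fixed $k\ge3$, the largest finite separation index of two grammars of size at most $n$ over $k$ letters is $F_k(2^{\Theta(n)})$.
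\end{theorem}

Here the size of a grammar is the total length of its rules.

\begin{theorem}\label{thm:others}
For indexed grammars, and for word-generating recursion schemes of any fixed order at least two, separability by PTL over $k\ge2$ letters is $\FF_{k+1}$-complete. When the alphabet is part of the input, the problem is Ackermann-complete for these models, for deterministic visibly pushdown automata, and for labeled vector addition systems with states (VASS).
\end{theorem}

\section{Refining Ideals}\label{sec:ideals}

In this section $I$, $E$ and $L$ are arbitrary languages over a linearly ordered alphabet $A$ with $k$ letters.

An \emph{atom} is either an expression $\opt a$ with $a\in A$, which denotes $\{a,\eps\}$ and has \emph{level} $0$, or an expression $B^*$ with $\emptyset\ne B\subseteq A$, which has level $|B|$. A \emph{product} is a sequence $J=X_1\cdots X_m$ of atoms, and its length is $|J|=m\ge0$. We also write $J$ for the language it denotes. These languages are downward closed; they are the ideals of the subword ordering.

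For $t\in\N$, put $z_t(\opt a)=a$ and $z_t(B^*)=(b_1\cdots b_j)^t$, where $B=\{b_1<\dots<b_j\}$. Define
\[
z_t(J)=z_t(X_1)\cdots z_t(X_m),\qquad J[t]=\{w\in J\mid z_t(J)\preceq w\}.
\]
The sets $J[t]$ decrease with $t$. The next lemma is standard; see \citet{KS19} for bounds of this kind.

\begin{lemma}\label{lem:basic}
\begin{enumerate}[(a)]
\item Every word of $J$ of length at most $t$ is a subword of $z_t(J)$. Hence all words of $J[t]$ are $\sim_t$-equivalent.
\item If $t\ge1$ and $h>kt|J|$, then $J[t]$ is a union of $\sim_h$-classes.
\end{enumerate}
\end{lemma}
\begin{proof}
The first claim of (a) holds for atoms, and hence for products. The second follows because $J$ is downward closed.

For (b), we have $|z_t(J)|\le kt|J|$. So it suffices to show that each $w\notin J$ has a subword outside $J$ of length at most $|J|+1$. This is clear for $|J|=0$. Let $J=XJ'$ and $w=xw'$, where $x$ is the longest prefix of $w$ in $X$. Then $w'\notin J'$, so by induction there is $y\preceq w'$ with $y\notin J'$ and $|y|\le|J|$. If $X=\opt a$ and $x=a$, take $ay$. Otherwise the first letter $c$ of $w'$ does not belong to $X$. Take $y$ if it begins with $c$, and $cy$ if not. This is a subword of $w'$ that begins with $c$ and is not in $J'$, so it is not in $XJ'$.
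\end{proof}

For $N\ge1$, the \emph{$N$-cut} of an atom $X$ is
\begin{itemize}
\item the empty product if $X=\opt a$,
\item $(\opt a)^{N-1}$ if $X=a^*$, and
\item $(B\setminus\{c_1\})^*\cdots(B\setminus\{c_s\})^*$ if $X=B^*$ with $|B|\ge2$ and $z_N(X)=c_1\cdots c_s$.
\end{itemize}
It has at most $kN$ atoms, each one level below $X$. Let $J_{i,N}$ be obtained from $J$ by replacing $X_i$ with its $N$-cut.

\begin{lemma}\label{lem:cut}
Let $v=v_1\cdots v_m$ with $v_j\in X_j$ for all $j$. If $v_i\notin X_i[N]$, then $v\in J_{i,N}$.
\end{lemma}
\begin{proof}
This is clear for levels $0$ and $1$. In the remaining case the greedy embedding of $c_1\cdots c_s$ into $v_i$ fails. Thus $v_i=u_1c_1u_2\cdots c_{j-1}u_j$ for some $j\le s$, where $c_p$ does not occur in $u_p$ for any $p\le j$. Since $c_{p-1}\ne c_p$, we have $c_{p-1}u_p\in(B\setminus\{c_p\})^*$ for $2\le p\le j$. So $v_i$ belongs to the cut.
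\end{proof}

Let $\ell\in\{1,2\}$. An \emph{$\ell$-variant} of $J$ is obtained by choosing some atoms of level less than $\ell$, possibly none, and replacing each chosen atom $X\in\{\opt a,a^*\}$ by a product $(\opt a)^x$ with $a^x\in X$. Put
\begin{align*}
d_\ell(J)&=\sup\{t\mid K[t]\text{ meets both $I$ and $E$ for some $\ell$-variant $K$ of $J$}\},\\
d_0(J)&=\sup\{t\mid z_t(J)\in\dc L\}.
\end{align*}

\begin{definition}
For $\ell\in\{0,1,2\}$, the tree $\T_\ell$ has root $A^*$. A node $J$ with $d_\ell(J)=\infty$ is a leaf, called a \emph{witness}. For any other node $J$ let $N(J)=d_\ell(J)+2$. Its children are the products $J_{i,N(J)}$ for which $X_i$ has level at least $\ell$.
\end{definition}

Let $n_j(J)$ be the number of atoms of level $j$ in $J$. The \emph{rank} $(n_k(J),\dots,n_0(J))$ decreases lexicographically along every edge. By K\H{o}nig's lemma, the three trees are finite.

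\begin{theorem}\label{thm:tree}
\begin{enumerate}[(a)]
\item Let $\ell\in\{1,2\}$. If $\T_\ell$ contains a witness, then $I$ and $E$ are not separable by PTL. Otherwise
\[
\sep(I,E)\le 1+\max_{J\in\T_\ell}k\,N(J)^2\,|J|.
\]
\item $\dc L$ is the union of the witnesses in $\T_0$.
\end{enumerate}
\end{theorem}
\begin{proof}
(a) If there is a witness, Lemma~\ref{lem:basic}(a) yields $\sim_t$-equivalent words of $I$ and $E$ for every~$t$. Assume that there is none, let $h$ be the claimed bound, and suppose that $v\in I$ and $w\in E$ satisfy $v\sim_h w$. We show that every node containing $v$ has a child containing $v$. This is a contradiction, since the root contains $v$ and the tree is finite.

Let $J=X_1\cdots X_m$ be a node, let $N=N(J)$, and let $v=v_1\cdots v_m$ with $v_i\in X_i$. Call $i$ \emph{short} if $v_i\notin X_i[N]$. If some short index has level at least $\ell$, we are done by Lemma~\ref{lem:cut}. Otherwise, for each short $i$, the atom $X_i$ has level less than $\ell$, and $v_i=a^x$ for a letter $a$ and some $x<N$. Replace each such $X_i$ by the corresponding product $(\opt a)^x$. This gives an $\ell$-variant $K$ with $|K|\le N|J|$ and $v\in K[N]$. Since $h>kN|K|$, Lemma~\ref{lem:basic}(b) gives $w\in K[N]$. Hence $d_\ell(J)\ge N$, which is false.

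(b) Witnesses are included in $\dc L$ by Lemma~\ref{lem:basic}(a). If $v\in\dc L$ lies in a node $J$ that is not a witness, then $z_{N(J)}(J)\not\preceq v$. By Lemma~\ref{lem:cut}, $v$ lies in a child of $J$. Descending from the root, we reach a witness containing $v$.
\end{proof}

A product has finitely many $1$-variants. So (a) contains the criterion of \citet{CMRZZ}, in the form given by \citet{GS16}: $I$ and $E$ are inseparable if and only if there is a product $K$ such that every $K[t]$ meets both. The tree lets us bound the length of $K$. The following estimate is of the same type as the length function theorems of \citet{FFSS11}. We prove it directly because we need the exact level.

\begin{lemma}\label{lem:size}
Let $\lambda=\max(\ell,1)<k$, $q\ge2$ and $c\ge1$. Suppose that every child of a node $J$ of $\T_\ell$ has length at most $F_q^c(|J|)$, and that the root has a child of length $s$. Then every node has length at most
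\[
M=F_{q+k-\lambda}(k!\,c\,s).
\]
Moreover, the tree has degree at most $M$ and depth at most $(M+1)^{k+1}$.
\end{lemma}
\begin{proof}
Let $g=F_q^c$. Define $G_\lambda=g$ and, for $j>\lambda$,
\[
G_j(x)=G_{j-1}^{g(x)}\circ\dots\circ G_\lambda^{g(x)}\,(g(x)).
\]
These functions are monotone and satisfy $G_j(x)\ge x$. For a node $J$ other than the root, put
\[
\Phi(J)=G_{k-1}^{n_{k-1}(J)}\circ\dots\circ G_\lambda^{n_\lambda(J)}\,(|J|)\ \ge\ |J|.
\]
We claim that $\Phi(J')\le\Phi(J)$ for each child $J'$ of $J$. This is clear if an atom of level $0$ is cut. If an atom of level $j\ge\lambda$ is cut, then $n_j$ drops by one and the higher counts are unchanged. The length of $J'$ and all its counts are at most $g(|J|)$. Therefore
\[
G_{j-1}^{n_{j-1}(J')}\circ\dots\circ G_\lambda^{n_\lambda(J')}(|J'|)
\le G_j(|J|)
\le G_j\circ G_{j-1}^{n_{j-1}(J)}\circ\dots\circ G_\lambda^{n_\lambda(J)}(|J|),
\]
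and applying the remaining functions to both sides proves the claim.

Next, let $c_0=c$ and $c_i=1+ic_{i-1}+c$. We have $G_{\lambda+i}\le F_{q+i}^{c_i}$, since induction and \eqref{eq:F} give
\[
G_{\lambda+i}(x)\le F_{q+i-1}^{\,ic_{i-1}g(x)}(g(x))\le F_{q+i}\bigl(ic_{i-1}g(x)\bigr)\le F_{q+i}^{c_i}(x).
\]
As $c_i\le(i+2)c_{i-1}$, we have $c_{k-1-\lambda}\le k!\,c$. The only child of the root consists of $s$ atoms of level $k-1$. Its value under $\Phi$ is
\[
G_{k-1}^s(s)\le F_{q+k-1-\lambda}^{\,k!\,cs}(s)\le M.
\]
This bounds all lengths, and hence the degree. The ranks on a branch are distinct elements of $\{0,\dots,M\}^{k+1}$, which bounds the depth.
\end{proof}

\section{The Characterization for Separability}\label{sec:char}

In this section we prove Theorems~\ref{thm:char} and~\ref{thm:upper}. The implication $(2)\Rightarrow(3)$ is trivial. Section~\ref{sec:diag} proves $(3)\Rightarrow(2)$ and derives (3) from each of (1) and (4) over two letters. Section~\ref{sec:algo} derives (1) and (4) from (3).

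\subsection{Algorithms for the Diagonal Value}\label{sec:diag}

Each of the four conditions gives a primitive recursive emptiness test. Indeed, erasing all letters turns a language into $\emptyset$ or $\{\eps\}$, and these two differ in their diagonal value, their downward closure, and their separation index from $\{\eps\}$. Whether $\delta(L)\ge t$ is an emptiness question for the intersection of $L$ with a regular language. To compute $\delta(L)$, it is thus enough to decide whether it is finite and, if so, to compute an upper bound.

\paragraph{From (3) to (2).}
Let $L\subseteq A^*$ with $|A|=k$. Let $\mu$ be the maximum of $\delta(\dc L\cap b_1^*\cdots b_k^*)$ over all orderings $b_1,\dots,b_k$ of $A$. Clearly $\mu\le\delta(L)$. Conversely, a word containing every letter at least $kt$ times has a subword $b_1^t\cdots b_k^t$ for some ordering. To see this, remove the shortest prefix containing some letter $t$ times, call that letter $b_1$, and continue with the other letters. Hence $\delta(L)<k(\mu+1)$ if $\mu$ is finite.

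\paragraph{From (4) to (3).}
For an SUP instance $L\subseteq a_1^*\cdots a_m^*$, let
\[
\hat L=\{a^{y_1}b\cdots a^{y_m}b\mid a_1^{y_1}\cdots a_m^{y_m}\in\dc L\}\in\C.
\]
Since $\hat L=\dc{\hat L}\cap(a^*b)^m$, we obtain an automaton for $\hat L$, and from it one for $\dc L$. By pumping, $\delta(L)=\delta(\dc L)$ is either infinite or smaller than its number of states.

\paragraph{From (1) to (3).}
We use the parity argument of \citet{CMRZZ}. Let $I$ be obtained from $\hat L$ by doubling every $a$, and let $E=(a(aa)^*b)^m$. The latter is a transduction of any nonempty language of $\C$. If $\delta(L)\ge t\ge0$, then $(a^{2t}b)^m\in I$ and $(a^{2t+1}b)^m\in E$ are $\sim_{2t}$-equivalent, so $\sep(I,E)>2t$. If $\delta(L)$ is finite, then each word of $I$ has a block of $a$'s whose length is even and at most $2\delta(L)$. All blocks in $E$ have odd length, so $\sep(I,E)$ is finite by Lemma~\ref{lem:cancel}. Thus $\sep(I,E)$ bounds $\delta(L)$, and one is finite exactly when the other is.

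\subsection{The Algorithm for Separability}\label{sec:algo}

The algorithm builds the tree $\T_\ell$, so we have to compute $d_\ell$. For $\ell\le1$, we count repetitions of subalphabets with a transducer, as in \citet{Zet15} and \citet{CMRZZ}.

\begin{lemma}\label{lem:d1}
From a product $K$ one can compute in polynomial time a transducer $T_K$ such that, for every $L$, the language $T_KL$ is an SUP instance and $\delta(T_KL)=\sup\{t\mid K[t]\cap L\neq\emptyset\}$. Consequently,
\[
d_0(J)=\delta(T_J(\dc L)),\qquad d_1(J)=\max_K\ \min\bigl(\delta(T_KI),\delta(T_KE)\bigr),
\]
where $K$ ranges over the at most $2^{|J|}$ $1$-variants of $J$.
\end{lemma}
\begin{proof}
Let $K=X_1\cdots X_m$. The transducer checks that its input lies in $K$. At the same time it guesses a subword $u_1\cdots u_m$ of the input, where $u_i=a$ if $X_i=\opt a$, and $u_i=z_1(X_i)^{t_i}$ otherwise. It outputs $\$_0^{t_0}\cdots\$_m^{t_m}$, where $t_i$ is arbitrary if $i=0$ or $X_i$ has level $0$. An input admits an output with all $t_i\ge t$ exactly when it lies in $K[t]$.
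\end{proof}

There may be infinitely many $2$-variants, but a single Presburger formula describes all of them. Note that no atom of level $0$ occurs in $\T_2$.

\begin{lemma}\label{lem:d2}
Let $J=X_1\cdots X_m$ be a node of $\T_2$. One can compute in polynomial time a transducer $U_J$ with the following property. Given existential Presburger formulas for the Parikh images of $U_JI$ and $U_JE$, one can compute in polynomial time an existential formula for $\{t\in\N\mid t\le d_2(J)\}$.
\end{lemma}
\begin{proof}
On input $w$, the transducer makes two independent guesses in parallel: a factorization $w=w_1\cdots w_m$ with $w_i\in X_i$, and a subword $z_1(X_1)^{y_1}\cdots z_1(X_m)^{y_m}$ of $w$. It uses $2m$ output letters to count the numbers $p_i=|w_i|$ and $y_i$. Let $R_L$ be the resulting Parikh image of $U_JL$, a set of pairs $(p,y)\in\N^m\times\N^m$.

Consider a $2$-variant $K$ in which each replaced atom $X_i=a^*$ has become $(\opt a)^{x_i}$. Then $K[t]$ meets $L$ if and only if some $(p,y)\in R_L$ satisfies $p_i\le x_i\le y_i$ at the replaced positions and $y_i\ge t$ at all others. Hence $t\le d_2(J)$ if and only if there are $(p,y)\in R_I$ and $(p',y')\in R_E$ such that, for every $i$,
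\[
t\le\min(y_i,y_i')\qquad\text{or}\qquad X_i\text{ has level $1$ and }\max(p_i,p_i')\le\min(y_i,y_i').\qedhere
\]
\end{proof}

We use the following standard consequence of the bounds on minimal solutions of linear systems \citep{Pot91}.
\begin{quote}
(P)\quad A subset of $\N$ defined by an existential Presburger formula of size $s$ is either infinite or bounded by $2^{s^{O(1)}}$. Its infinity can be tested in NP, and its supremum can be computed in exponential time.
\end{quote}

\begin{proposition}\label{prop:time}
Let $q\ge2$, and suppose that transductions and diagonal values of SUP instances can be computed for $\C$ in time $F_q^{c}(n)$. Then, over $k\ge2$ letters, the separation index, a separator if one exists, and downward closures can be computed in time $F_{q+k-1}(F_q^{c'}(n))$, where $c'$ depends only on $c$.

If existential formulas for Parikh images can also be computed in time $F_q^c(n)$ and $k\ge3$, then the separation index and a separator can be computed in time $F_{q+k-2}(F_q^{c'}(n))$.
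\end{proposition}
\begin{proof}
All constants below depend only on $c$. Recall that $k\le n$. We build $\T_0$ or $\T_1$ for the first claim, and $\T_2$ for the second. Put $r=q+k-\max(\ell,1)$, so that $r>q$.

By Lemma~\ref{lem:d1}, or by Lemma~\ref{lem:d2} and (P), the value $d_\ell(J)$ and the children of $J$ can be computed in time $F_q^{O(1)}(n+|J|)$. In particular, the children have length at most $F_q^{n+O(1)}(|J|)$, and the child of the root has length at most $F_q^{O(1)}(n)$. By Lemma~\ref{lem:size}, all nodes have length at most $M=F_r(F_q^{O(1)}(n))$, and their number is elementary in $M$. So the tree can be built in time $F_q^{O(1)}(M)$.

Theorem~\ref{thm:tree} now gives $\dc L$, or shows that $\sep(I,E)=\infty$, or bounds $\sep(I,E)$ by $F_q^{O(1)}(M)$. In the last case, for each $h$ up to this bound, we use emptiness tests to find the $\sim_h$-classes meeting $I$ and those meeting $E$. This yields the exact index and a separator, again in time $F_q^{O(1)}(M)$. Since $r>q$, the second inequality in \eqref{eq:F} shows that the total time is $F_r(F_q^{O(1)}(n))$.
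\end{proof}

This proves $(3)\Rightarrow(1)$ and $(3)\Rightarrow(4)$, where a unary alphabet is treated as part of a binary one. The proof of Theorem~\ref{thm:char} is complete. Theorem~\ref{thm:upper} is the case $q=2$. For unbounded alphabets, we note that \eqref{eq:F} gives
\begin{equation}\label{eq:ack}
F_{q+k-1}(F_q^{c'}(n))\le F_\omega(n+q+k+c').
\end{equation}

\section{Upper Bounds for Particular Classes}\label{sec:upper}

We now prove the upper bounds in Theorems~\ref{thm:cfl} and~\ref{thm:others}.

\paragraph{Context-free languages.}
Transductions can be applied to grammars in polynomial time, and an existential formula for the Parikh image of a grammar can be computed in polynomial time \citep{VSS05}. By (P), the diagonal value is elementary. Theorem~\ref{thm:upper}(b) gives membership in $\FF_k$ for $k\ge3$. Inequality~\eqref{eq:ack} gives membership in $\FF_\omega$, also for visibly pushdown automata.

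For $k=1$, the tree $\T_2$ consists of its root, and $d_2(a^*)=\infty$ can be tested in NP by Lemma~\ref{lem:d2} and (P). For $k=2$, we compute $d_2(A^*)$ in exponential time. If it is finite, the only other node is a product $J$ of at most exponentially many atoms of level $1$. Then $d_2(J)=\infty$ can be tested in NEXPTIME. By Theorem~\ref{thm:tree}, separability is in coNP and coNEXPTIME, respectively.

Finally, fix $k\ge3$ and let $I$ and $E$ be separable, with grammars of size at most $n$. The root has no variant other than itself. So $d_2(A^*)$ is the supremum of the lengths in a finite language $\{\$^t\mid z_t(A^*)\in\dc L\}$, where $L$ is $I$ or $E$. This language has a grammar of size $O(n)$, so the child of the root has length $2^{O(n)}$. Lemma~\ref{lem:size}, applied as in Proposition~\ref{prop:time}, bounds the length of all nodes by $F_k(2^{O(n)})$. As $N(J)$ is elementary in $n+|J|$, Theorem~\ref{thm:tree} and \eqref{eq:F} give $\sep(I,E)\le F_k(2^{O(n)})$.

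\paragraph{Indexed languages.}
Indexed languages form an elementary full trio by the constructions of \citet{Aho68}. Their downward closures can be computed in triply exponential time \citep{MMZ26}. Hence the diagonal value is elementary, and Theorem~\ref{thm:upper}(a) and \eqref{eq:ack} apply.

\paragraph{Higher-order recursion schemes.}
For a scheme $\mathcal S$ generating finite trees and a set $A$ of letters, define $\delta(\mathcal S)$ by counting node labels. We use two results of \citet{CPSW16}. First, schemes of a given order are effectively closed under linear tree transductions, which include word transductions (their Theorem~2.1). Second, a scheme $\mathcal S$ of positive order can be transformed into a scheme $\mathcal S'$ of order one less with
\[
\delta(\mathcal S')\le\delta(\mathcal S)\le2^{\delta(\mathcal S')+|A|+1}.
\]
Indeed, their narrowing step loses at most a logarithm (the claim in the proof of their Theorem~4.1), and their order-lowering step preserves letter counts (their Section~5). For fixed order, these constructions take elementary time. This estimate is not stated in their paper; see \citet[Section~1]{Par17}.

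A scheme of order $0$ is a regular tree grammar, so its diagonal value is elementary by the context-free case. For fixed order, we can thus decide in elementary time whether $\delta(\mathcal S)$ is finite, and bound it if it is. Emptiness is elementary as well \citep{Ong06}, which gives the exact value. So Theorem~\ref{thm:upper}(a) and \eqref{eq:ack} apply. In particular, downward closures of schemes of fixed order over $k\ge2$ letters can be computed in time $F_{k+1}(e(n))$.

\paragraph{Vector addition systems.}
We consider labeled VASS that accept by reaching a target configuration. \citet[Sections~5 and~6]{LS19}, building on \citet{HMW10}, compute the downward closure for a VASS of dimension $d$ and size $n$ in time $F_{d+O(1)}^{O(1)}(n)$, with absolute constants. A transduction changes only the finite control and the labels, and keeps the dimension. Hence Proposition~\ref{prop:time} applies with $q=d+O(1)$, and \eqref{eq:ack} gives membership in $\FF_\omega$.

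\section{Hard Classes}\label{sec:lower}

We construct pairs of languages that are separable by PTL as soon as they are disjoint, and whose common words encode long computations. Numbers are written in unary with the letter $a$. The letters $b,c,b_1,b_2,\dots$ are different from $a$.

\paragraph{Gadgets.}
A \emph{core} is a nonempty word that neither begins nor ends with $a$. If $u$ is a core and $x,y\ge1$, then the word $a^xua^y$ has \emph{input} $x$ and \emph{output} $y$. We consider pairs $(P,Q)$, where $P$ is a set of such words and $Q$ is a set of cores. The pair is \emph{$b$-balanced} if all words of $P\cup Q$ contain the same number of $b$'s.

\begin{definition}\label{def:gadget}
The pair $(P,Q)$ is a \emph{gadget} if for every $x\ge1$ there is an $h$ such that
\[
v\in P,\quad w\in a^xQa^+,\quad v\sim_h w\qquad\text{imply}\qquad v=w.
\]
It \emph{computes} the relation formed by the input--output pairs of the words in $P\cap a^+Qa^+$.
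\end{definition}

Since $\sim_h$ has finite index, each input has finitely many outputs. Moreover, $P$ and $aQa^+$ are separable by PTL if and only if they are disjoint, that is, if and only if input $1$ has no output.

\begin{lemma}\label{lem:gadget}
Let $D=\{a^yba^y\mid y\ge1\}$.
\begin{enumerate}[(a)]
\item Let $(P,Q)$ be $b$-balanced. Suppose that all cores in $Q$ and in words of $P$ begin with $b$, and that $P$ has finitely many words with each input. Then $(P,Q)$ is a gadget.
\item If $(P_1,Q_1),\dots,(P_m,Q_m)$ are $b$-balanced gadgets, then so is their \emph{$b$-sequence}
\[
(P_1bP_2\cdots bP_m,\ \ Q_1DQ_2\cdots DQ_m).
\]
It computes the composition of their relations.
\item Let $(P,Q)$ be a $b$-balanced gadget computing a function $f$, and let $c$ be a new letter. Then
\[
\Bigl(\ \bigcup_{x\ge1}a^xc\,P(bP)^{x-1},\ \ c\,aQ(DQ)^*\Bigr)
\]
is a $c$-balanced gadget computing $x\mapsto f^x(1)$.
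\end{enumerate}
\end{lemma}
\begin{proof}
In each case we fix $x$ and take $v\sim_h w$ as in Definition~\ref{def:gadget}, with $h$ large in terms of $x$ and the given pairs only.

(a) Lemma~\ref{lem:cancel}, applied at the first $b$, shows that $v$ has input $x$. This leaves finitely many choices for $v$. So we may assume $h>|v|$, and then $v=w$.

(b) Let $Y_1=\{x\}$, and let $Y_{i+1}$ be the finite set of outputs of the $i$-th gadget on inputs in $Y_i$. Choose $h'$ that works for the $i$-th gadget and all inputs in $Y_i$, for all $i$. Write $v=v_1b\cdots bv_m$ and $w=w_1b\cdots bw_m$, where $v_i\in P_i$, $w_i\in a^+Q_ia^+$, and the output of $w_i$ is the input of $w_{i+1}$. By balance, $|v|_b$ is a constant and Lemma~\ref{lem:cancel} applies. For $h\ge h'+|v|_b$ it gives $v_i\sim_{h'}w_i$. If the input of $w_i$ lies in $Y_i$, then $v_i=w_i$, and hence the input of $w_{i+1}$ lies in $Y_{i+1}$. By induction, $v=w$.

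Balance also shows that $v=w$ holds exactly when $v_i=w_i$ for all $i$. This identifies the computed relation.

(c) Write $v=a^{x'}cv'$ and $w=a^xcw'$, with $v'\in P(bP)^{x'-1}$ and $w'\in aQ(DQ)^{m-1}a^+$. Lemma~\ref{lem:cancel} for the letter $c$ gives $x'=x$ and $v'\sim_{h-1}w'$. Let $p$ be the number of $b$'s in the words of $P\cup Q$. Then $|v'|_b=x(p+1)-1$ and $|w'|_b=m(p+1)-1$, so $m=x$ for large $h$. Now (b), applied to $x$ copies of $(P,Q)$ and input $1$, gives $v'=w'$. It also shows that common words with input $x$ exist and have output $f^x(1)$.
\end{proof}

The new letter in (c) is essential. Without it, the block $a^x$ would be invisible to short subwords of a word with many iterations. This is where each level of the hierarchy uses up one letter.

Let $f_1(x)=2x$ and $f_{j+1}(x)=f_j^x(1)$, so that $f_2(x)=2^x$. These functions are monotone, satisfy $f_j(x)\ge2x$, and take even values for $x\ge1$. Moreover,
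\begin{equation}\label{eq:fF}
f_j(2x+2)\ge2F_j(x)+2.
\end{equation}
This is an equality for $j=1$, and by induction
\[
f_{j+1}(2x+2)=f_j^{x+1}(f_{j+1}(x+1))\ge f_j^{x+1}(2x+2)\ge 2F_j^{x+1}(x)+2.
\]

By Lemma~\ref{lem:gadget}(a), $\Gamma_1=(\{a^xb_1a^{2x}\mid x\ge1\},\{b_1\})$ is a gadget. Let $\Gamma_{j+1}$ be obtained from $\Gamma_j$ by Lemma~\ref{lem:gadget}(c) with $b=b_j$ and $c=b_{j+1}$. Then $\Gamma_j$ is a $b_j$-balanced gadget over $\{a,b_1,\dots,b_j\}$ that computes $f_j$. Both of its components have context-free grammars of size $O(j)$. For the first component in (c), use the rules $X\to aXbP\mid acP$.

\paragraph{Machines.}
We use nondeterministic machines with two binary stacks, which simulate Turing machines with linear overhead. The states are $1,\dots,r$. State $1$ is initial, and state $r$ is accepting and has an idle transition. A stack is represented by the number whose binary expansion is $1$ followed by its content. Thus configurations are triples $(q,x,y)$ of positive integers, and the initial one is $(1,1,1)$. A transition acts on each of $x$ and $y$ by one of
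\[
z\mapsto z,\qquad z\mapsto2z+\beta,\qquad 2z+\beta\mapsto z,\qquad 1\mapsto1\qquad(z\ge1,\ \beta\in\{0,1\}).
\]
For such a machine $\mathcal M$, the languages
\begin{align*}
W&=\{a^qb\,a^xb\,a^yb\,a^{y'}b\,a^{x'}b\,a^{q'}b\mid (q,x,y)\to(q',x',y')\},\\
H&=(ab)^3\ \{a^yb\,a^xb\,a^qb\,a^qb\,a^xb\,a^yb\mid q,x,y\ge1\}^*\ a^+b\,a^+b\,a^rb
\end{align*}
have context-free grammars of polynomial size.

\begin{lemma}\label{lem:machine}
Let $t\ge1$. Then $W^t\cap H\ne\emptyset$ if and only if $\mathcal M$ accepts within $t$ steps. Moreover, there is an $h$ such that $v\in W^t$, $w\in H$ and $v\sim_h w$ imply $v=w$.
\end{lemma}
\begin{proof}
The common words encode exactly the accepting runs of length $t$. For the second claim, take $p>\max(r,2^{t+1})$ and $h=6t+p$. Then $v$ and $w$ both consist of $6t$ blocks of $a$'s, each followed by $b$. By Lemma~\ref{lem:cancel}, corresponding blocks are equal whenever one of them is shorter than $p$. All entries of configurations reachable within $t$ steps are less than $p$.

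The first three blocks of $w$ encode the initial configuration, hence so do those of $v$. The next three blocks of $v$ encode a successor in reverse order, hence so do those of $w$. If further blocks follow, $w$ repeats this configuration, hence so does $v$. Continuing in this way gives $v=w$.
\end{proof}

\paragraph{Context-free languages.}
We now complete the proof of Theorem~\ref{thm:cfl}.

(a) For numbers $s_1,\dots,s_m,t$ in binary, the finite languages $\{\eps,a^{s_1}\}\cdots\{\eps,a^{s_m}\}$ and $\{a^t\}$ have grammars of polynomial size. They are inseparable exactly when $t$ is a subset sum of the $s_i$.

(b) By repeated doubling, $W^{2^n}$ has a grammar of size polynomial in $n$ and $\mathcal M$. By Lemma~\ref{lem:machine}, it is inseparable from $H$ exactly when $\mathcal M$ accepts within $2^n$ steps. This is NEXPTIME-hard for $n$ in unary.

(c) Let $k\ge3$ and take a problem in $\FF_k$. From an instance we can compute, within the time allowed for reductions, a machine $\mathcal M$ and a number $n$ in unary with the following property: $\mathcal M$ accepts within $F_k(n)$ steps if the instance is positive, and never accepts otherwise. Here \eqref{eq:F} absorbs the overhead of the simulation.

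Form $W$ and $H$ with $b=b_1$, and let $c=b_{k-1}$, which differs from $b_1$. Consider the $c$-balanced pair
\[
\Bigl(\ \bigcup_{x\ge1}a^xc\,W^xc\,a,\ \ cHc\Bigr).
\]
For a fixed input $x$, Lemma~\ref{lem:cancel} at the two $c$'s forces equal inputs and equal outputs, and Lemma~\ref{lem:machine} then forces equal middle parts. So the pair is a gadget. It has an output on input $x$ exactly when $\mathcal M$ accepts within $x$ steps.

Let $(P,Q)$ be the $c$-sequence of $2n+2$ copies of $\Gamma_{k-1}$ followed by this gadget. On input $1$, the copies of $\Gamma_{k-1}$ compute
\[
f_{k-1}^{2n+2}(1)=f_k(2n+2)\ge F_k(n),
\]
by \eqref{eq:fF}. Hence $P$ and $aQa^+$ intersect if $\mathcal M$ accepts, and are separable by PTL otherwise. They use the $k$ letters $a,b_1,\dots,b_{k-1}$. As $\FF_k$ is closed under complement, this proves hardness.

(d) The construction in (c) takes time polynomial in $k$, $n$ and the size of $\mathcal M$. Choosing $k=n+1$ gives Ackermann-hardness.

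It remains to exhibit a large finite separation index. Let $b=b_{k-1}$, and let $(P,Q)$ be the $b$-sequence of $2^n$ copies of $\Gamma_{k-1}$. On input $1$ it outputs the even number $t=f_k(2^n)$. By doubling, the languages
\[
I=P\,b\,(aa)^+,\qquad E=aQ\,\{a^yba^{y+1}\mid y\ge1\}
\]
have grammars of size $O(n)$. Suppose that $v\in I$ and $w\in E$ are $\sim_h$-equivalent for large $h$. By Lemma~\ref{lem:cancel} and the gadget property, they agree up to the last $b$. So the last block of $w$ has the odd length $t+1$, and Lemma~\ref{lem:cancel} forces the same for $v$, a contradiction. Thus $\sep(I,E)$ is finite. On the other hand, for $u\in P\cap aQa^+$, the words $uba^t\in I$ and $uba^{t+1}\in E$ are $\sim_t$-equivalent. Hence $\sep(I,E)>t\ge F_k(2^{n-1}-1)$.\qed

\medskip
The next three paragraphs complete the proof of Theorem~\ref{thm:others}.

\paragraph{Indexed languages and recursion schemes.}
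The language $\{a^xb_1a^{2^x}\mid x\ge1\}$ is indexed. Using it as the first component of $\Gamma_1$, we obtain $b_j$-balanced gadgets $\Gamma'_j$ over $\{a,b_1,\dots,b_j\}$ that compute $f_{j+1}$. They have indexed grammars, because the constructions of Lemma~\ref{lem:gadget} only add context-free rules on top.

To cover $k=2$, we need a final gadget with only one letter besides $a$. We encode Post's Correspondence Problem in unary, an idea used for an undecidability result in \citet{Zet15}. The standard reduction \citep{HU79} turns a Turing machine into morphisms $\alpha,\beta\colon\Sigma^*\to\{1,2\}^*$ that agree on a nonempty word exactly when the machine accepts. An accepting run gives such a word of length polynomial in the length of the run and the size of the machine. For a problem in $\FF_{k+1}$, we may thus assume that a solution of length at most $F_{k+1}(n)$ exists if the instance is positive, and that none exists otherwise.

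Define an injection $\nu\colon\{1,2\}^*\to\N$ by $\nu(\eps)=0$ and $\nu(du)=d+2\nu(u)$ for $d\in\{1,2\}$. With $b=b_{k-1}$, let
\[
P'=\{a^xb\,a^{\nu(\alpha(u))}b\,a^{\nu(\beta(u))}b\,a\mid u\in\Sigma^+,\ |u|\le x\},\qquad Q'=\{ba^yba^yb\mid y\ge0\}.
\]
An indexed grammar for $P'$ produces any number of $a$'s, pushes $u$, and rewrites to $XbY_\alpha bY_\beta ba$. On popping $\sigma\in\Sigma$, the nonterminal $X$ rewrites to $aX$, and $Y_\gamma$ rewrites to $a^{\nu(\gamma(\sigma))}$ followed by $2^{|\gamma(\sigma)|}$ copies of $Y_\gamma$. All three vanish at the bottom of the stack.

By Lemma~\ref{lem:gadget}(a), $(P',Q')$ is a gadget. It has an output on input $x$ exactly when a solution of length at most $x$ exists. As before, the $b$-sequence of $2n+2$ copies of $\Gamma'_{k-1}$ followed by $(P',Q')$ proves $\FF_{k+1}$-hardness over $k\ge2$ letters. Ackermann-hardness is inherited from context-free languages. Both bounds pass to schemes by the standard translation of indexed grammars into schemes of order two \citep{Dam82}.

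\paragraph{Visibly pushdown languages.}
We hide the stack operations by padding, as \citet{Kop16} did for regular separability. The languages $I,E\subseteq A^*$ constructed in (d) are separable if and only if they are disjoint. Take pushdown automata for them in which each transition either reads a letter without using the stack, or pushes or pops one symbol without reading. Let pushes read a new call letter $\langle$ and pops a new return letter $\rangle$. At every state, add a loop that reads $\langle\,\rangle$ while pushing and popping a dummy symbol. We obtain visibly pushdown languages $I'$ and $E'$ whose projections to $A$ are $I$ and $E$.

Projection preserves $\sim_h$, so $I'$ and $E'$ are separable if $I$ and $E$ are. Conversely, let $a_1\cdots a_m\in I\cap E$, and put $B=\{\langle,\rangle\}$ and $K=B^*a_1^{?}B^*\cdots a_m^{?}B^*$. Then $K[t]$ meets both $I'$ and $E'$ for every $t$, so they are inseparable by Lemma~\ref{lem:basic}(a). Finally, visibly pushdown automata can be determinized in exponential time \citep{AM04}.

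\paragraph{Vector addition systems.}
A language is separable from $A^*$ exactly when it is empty. Emptiness for VASS is Ackermann-hard \citep{CO21,Ler21}.\qed

\paragraph{Decision problems do not suffice.}
We close by showing why Theorem~\ref{thm:char} refers to diagonal values. The complexity of the diagonal problem alone gives no bound at all.

\begin{proposition}\label{prop:values}
For every decidable set $Z$ there is an elementary full trio with an elementary diagonal problem such that $Z$ reduces in polynomial time to its separability by PTL over one letter.
\end{proposition}
\begin{proof}
Fix an algorithm for $Z$ with running time $\tau(u)\ge1$. Let $L_{u,0}=\{a^{\tau(u)!}\}$. Let $L_{u,1}=\{a^{2\cdot\tau(u)!}\}$ if $u\in Z$, and $L_{u,1}=L_{u,0}$ otherwise. These two languages are separable exactly when $u\in Z$. Let the triple $(T,u,i)$ describe the language $TL_{u,i}$. Since transducers can be composed, this defines an elementary full trio.

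Assume that each transition of $T$ reads and writes at most one letter. Then $\delta(T\{a^N\})=\infty$ if and only if some accepting run on $a^N$ visits, for every output letter, a state on a cycle that reads nothing and writes this letter. A deterministic automaton for the set of these words $a^N$ can be computed in elementary time. If it has $p$ states, it gives the same answer for all positive multiples $N$ of $p!$. To solve the diagonal problem for $(T,u,i)$, run the algorithm for $Z$ on $u$ for $p$ steps. If it halts, we know $N$. Otherwise $N$ is a positive multiple of $p!$.
\end{proof}

\section{Concluding Remarks}

Separability by PTL and the computation of downward closures are equivalent as far as computability is concerned. By Theorem~\ref{thm:char}, computing the separation index and computing downward closures are also equivalent up to primitive recursion over each fixed alphabet. This fails when the alphabet varies. For context-free languages, downward closures take exponential time, while separability is Ackermann-complete.

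Several questions remain. Our loops nest several counters on one stack, so the lower bounds do not apply to one-counter or linear languages. What is the complexity for these classes? For unary indexed languages, the tree $\T_1$ has at most two nodes and separability is elementary, but we have not determined its exact complexity. Finally, we have shown the level $F_{k+1}$ to be optimal only for separability. Are downward closures of recursion schemes elementary at every fixed order, as they are at order two?

\end{document}
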